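\documentclass[12pt,fleqn]{amsart}

\usepackage{amsmath,amssymb,fullpage,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\rest}{\mathbin{\restriction}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{range}

\begin{document}

\title{Weak Vop\v{e}nka's Principle and full embeddings of large partial orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wilson proved that the opposite category of ordinals fully embeds into the category of graphs if and only if Ord is not Woodin. We show that if Ord is not Woodin, then every partially ordered class fully embeds, as does every concrete category whose hom-sets into each object are bounded in size. We then determine which partially ordered proper classes fully embed, whatever large cardinals may exist: $P$ does so if and only if Vop\v{e}nka's Principle fails and the order of $P$ is closed under strong elementary embeddings. The same closure condition characterizes the concrete categories whose morphisms are restrictions of homomorphisms of structures.
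\end{abstract}

\maketitle

\section{Introduction}

Our background theory is GB $+$ AC, that is, G\"odel--Bernays set theory with choice for sets. Global choice is not used, so the results can also be read in ZFC as statements about definable classes.

By a \emph{structure} we mean one in a countable signature of finitary relation symbols, and a \emph{graph} is a structure with one binary relation. Homomorphisms are required to preserve the relations but not their negations. We call a category \emph{representable} if it has a full and faithful functor into the category of graphs. Hedrl\'{\i}n and Pultr \cite{HP} proved that the category of all structures in a given signature is representable, so we may always use such structures in place of graphs.

A partially ordered class $P$ is regarded as a category with one morphism $p\to q$ if $p\le q$ and none otherwise. Thus $P$ is representable if there are graphs $G_p$ $(p \in P)$ with exactly one homomorphism $G_p\to G_q$ when $p\le q$ and none when $p\not\le q$. If we replace ``exactly one'' by ``at least one,'' we say that $P$ is \emph{semi-representable}. This means that $P$ embeds into the homomorphism order of graphs.

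\emph{Vop\v{e}nka's Principle} (VP) says that no proper class of graphs is \emph{rigid}, where a class is rigid if the only homomorphisms among its members are identities. Ad\'amek, Rosick\'y, and Trnkov\'a \cite{ART} showed that VP holds if and only if $\Ord$ is not representable. They introduced \emph{Weak Vop\v{e}nka's Principle} (WVP), which says that $\Ord^\op$ is not representable. \emph{Semi-Weak Vop\v{e}nka's Principle} (SWVP), from \cite{AR}, says that $\Ord^\op$ is not semi-representable.

By an \emph{embedding} we will mean an elementary embedding $j:V\to M$ into a transitive class, possibly the identity. For a class $C$ we let $j(C)=\bigcup_{\alpha}j(C\cap V_\alpha)$.

\begin{defn}
An embedding $j:V\to M$ is \emph{$\beta$-$C$-strong} if $V_\beta\subset M$ and $j(C)\cap V_\beta=C\cap V_\beta$. \emph{Ord is Woodin} if for every class $C$ there is a cardinal $\kappa$ that is, for every $\beta$, the critical point of a $\beta$-$C$-strong embedding.
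\end{defn}

Wilson showed that WVP is strictly weaker than VP \cite{W1}, and that WVP, SWVP, and ``Ord is Woodin'' are all equivalent \cite{W2}. Bagaria and Wilson \cite{BW} refined this equivalence level by level for definable classes. Further equivalents have since been found in homotopy theory \cite{CG} and in abstract model theory \cite{OW}.

These results leave open which other large categories are representable when $\Ord^\op$ is. The classical result in this direction is the theorem of Hedrl\'{\i}n and Ku\v{c}era that every concrete category is representable if there is no proper class of measurable cardinals (see \cite{PT}). For partial orders we will weaken this hypothesis to the optimal one.

A \emph{concrete category} $\K$ consists of a class of objects $A$, each with an underlying set $UA$, and sets $\K(A,B)$ of functions $UA\to UB$ that include the identities and are closed under composition. A partially ordered class is concrete with $Up=\{0\}$ for all $p$.

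\begin{defn}
A concrete category $\K$ is \emph{narrow} if for every object $B$ there is a cardinal $\theta$ such that $|\K(A,B)|\le\theta$ for all objects $A$.
\end{defn}

For example, partially ordered classes are narrow, and so are concrete categories whose morphisms are injective. Our first result strengthens the main theorem of \cite{W2}, which is the equivalence of its first three statements.

\begin{thm}[GB + AC]\label{thm:main}
The following statements are equivalent.
\begin{enumerate}
\item\label{m:woodin} Ord is Woodin.
\item\label{m:swvp} SWVP.
\item\label{m:wvp} WVP.
\item\label{m:poset} Some partially ordered class is not representable.
\item\label{m:narrow} Some narrow concrete category is not representable.
\end{enumerate}
\end{thm}

When Ord is Woodin, one would like to know exactly which partial orders are representable. The answer uses the following condition. Here we identify $\K$ with the class of triples $\langle A,B,f\rangle$ such that $f\in\K(A,B)$, in order to make sense of $j(\K)$.

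\begin{defn}\label{defn:closed}
A concrete category $\K$ is \emph{closed} (under strong embeddings) if there are a class $C$ and a function $b$ from objects to ordinals such that for all objects $A$ and $B$ and every $b(B)$-$C$-strong embedding $j$,
\[ f\in j(\K)(j(A),B)\implies f\circ (j\rest UA)\in\K(A,B).\]
For a partially ordered class $P$, this says that $j(p)\le_{j(P)}q$ implies $p\le q$ whenever $p,q\in P$ and $j$ is $b(q)$-$C$-strong.
\end{defn}

\begin{thm}[GB + AC]\label{thm:posets}
Let $P$ be a partially ordered proper class.
\begin{enumerate}
\item\label{p:semi} $P$ is semi-representable if and only if it is closed.
\item\label{p:full} $P$ is representable if and only if it is closed and VP fails.
\end{enumerate}
\end{thm}

So for every $P$, the cost of making the homomorphisms unique is exactly the failure of VP. The order $\Ord$ is closed because $\alpha\le j(\alpha)$, and in this case we recover the characterization of VP from \cite{ART}. In general there are three possibilities. If Ord is not Woodin, then all partially ordered proper classes are representable. If VP holds, then none are. Otherwise some are and some are not, and Definition \ref{defn:closed} separates the two kinds.

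The first part of Theorem \ref{thm:posets} extends to all concrete categories.

\begin{defn}\label{defn:semi}
A concrete category $\K$ is \emph{semi-representable} if we can assign to each object $A$ a structure $F(A)\supset UA$, all in one signature, so that
\[\K(A,B)=\{h\rest UA : h \text{ is a homomorphism } F(A)\to F(B)\}.\]
\end{defn}

For partial orders this agrees with the previous definition. In one direction, apply \cite{HP}. In the other, add to $G_p$ a new point $0$, with unary predicates for $\{0\}$ and its complement.

\begin{thm}[GB + AC]\label{thm:concrete}
A concrete category is semi-representable if and only if it is closed.
\end{thm}

One direction is a short argument, which follows the proof of SWVP in \cite{W2}.

\begin{proof}[Proof that semi-representable categories are closed]
Let $F$ be as in Definition \ref{defn:semi}, let $C=F$, and let $b(B)=\rank(\langle B,F(B)\rangle)+1$. Suppose that $j$ is $b(B)$-$C$-strong and $f\in j(\K)(j(A),B)$. Then $j(F)(B)=F(B)$, so by elementarity $f$ extends to a homomorphism $h:j(F(A))\to F(B)$. Also $j\rest F(A)$ is a homomorphism $F(A)\to j(F(A))$. The composition of the two is a homomorphism $F(A)\to F(B)$ extending $f\circ(j\rest UA)$, so this function belongs to $\K(A,B)$.
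\end{proof}

\begin{proof}[Proof of \eqref{m:woodin} $\implies$ \eqref{m:swvp} in Theorem \ref{thm:main}]
Given $C$ and $b$, take $\kappa$ as in the definition of ``Ord is Woodin'' and take a $b(\kappa+1)$-$C$-strong embedding $j$ with critical point $\kappa$. In the order $\Ord^\op$, the ordinal $j(\kappa)$ lies below $\kappa+1$ and $\kappa$ does not. Therefore $\Ord^\op$ is not closed, so it is not semi-representable.
\end{proof}

The implications \eqref{m:swvp} $\implies$ \eqref{m:wvp} $\implies$ \eqref{m:poset} $\implies$ \eqref{m:narrow} are immediate. The proofs of Theorems \ref{thm:concrete}, \ref{thm:main}, and \ref{thm:posets} are completed in Sections \ref{sec:semi}, \ref{sec:narrow}, and \ref{sec:posets} respectively. All three depend on Lemma \ref{lem:product}, whose proof is postponed to Section \ref{sec:lemma}.

It is natural to guess that Theorem \ref{thm:posets}\eqref{p:full} also extends, so that every closed concrete category is representable if VP fails. In Section \ref{sec:examples} we show that this is consistently false, even for narrow categories. We do not obtain a criterion for the representability of arbitrary categories.

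Two of our methods have earlier sources. Products of structures were connected with WVP in \cite{W1} and with strong cardinals in \cite{BW}, and Lemma \ref{lem:product} is a variant for products of the lemma in \cite{W2} that homomorphisms of power set structures are derived from embeddings. We also code the elements of a partial order by antichains in a tree. This is a transfinite version of the universal order on finite antichains of binary words used by Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HN}. Universal partially ordered classes go back to Hedrl\'{\i}n \cite{H}.

Finally, an inaccessible cardinal $\delta$ is Woodin exactly when $\langle V_\delta,V_{\delta+1};\in\rangle$ satisfies ``Ord is Woodin.'' Theorem \ref{thm:main} in this model gives the following.

\begin{cor}[ZFC]
An inaccessible cardinal $\delta$ is Woodin if and only if some partial order of cardinality at most $\delta$ has no full embedding into the category of graphs of cardinality less than $\delta$.
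\end{cor}

\section{Closed categories are semi-representable}\label{sec:semi}

The following structures depend on a class $C$, which will be clear from the context.

\begin{defn}
Let $\lambda$ be a limit ordinal and let $d\in V_\lambda$. The structure $R(\lambda,d)$ has universe $V_{\lambda+1}$. For each formula $\varphi(v_1,\ldots,v_n)$ with $n \ge 1$ in the language with $\in$ and two constants, it has the $n$-ary relation defined by $\varphi$ in $\langle V_{\lambda+1};\in,C\cap V_\lambda,d\rangle$.
\end{defn}

Homomorphisms between such structures are elementary embeddings. We will also use products, in which a relation holds if it holds in every coordinate. The empty product has one point, at which all relations hold. The next lemma says that a homomorphism out of a product is evaluation at a possibly nonstandard index.

\begin{lem}\label{lem:product}
Let $I$ be a set and let $k:\prod_{i\in I}R(\lambda_i,d_i)\to R(\nu,d)$ be a homomorphism. Then there are a $\nu$-$C$-strong embedding $j$ and an element $a\in j(I)$ such that
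\[k(x)=j(x)(a)\quad\text{for all $x$ in the product.}\]
In particular, $j(\langle\lambda_i : i \in I\rangle)(a)=\nu$ and $j(\langle d_i : i \in I\rangle)(a)=d$.
\end{lem}

Our representations will be assembled as follows. Suppose that we have a set $X$, a set-indexed family of nonempty structures $N_p$ called \emph{pieces}, and relations $L_p\subset N_p\times X$ called \emph{links}. Their \emph{amalgam} is the disjoint union of $X$ and the pieces, with the relations of the pieces and three more relations: a unary predicate for $X$, the relation of lying in the same piece, and $\bigcup_p L_p$. (We tag the points of the pieces and leave $X$ unchanged.)

A homomorphism from one amalgam to another then consists of a function $\gamma:X\to X'$ and, for each $p$, an index $p'$ and a homomorphism $h_p:N_p\to N'_{p'}$ such that
\[\langle z,x\rangle\in L_p\implies\langle h_p(z),\gamma(x)\rangle\in L'_{p'}.\]

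\begin{proof}[Proof of Theorem \ref{thm:concrete}]
Let $\K$ be closed, as witnessed by $C$ and $b$. For each object $A$, let $\lambda_A$ be the least limit ordinal $\lambda\ge b(A)$ such that $A,UA\in V_\lambda$, and define
\[ I_A=\{\langle E,h\rangle:\lambda_E\le\lambda_A\text{ and }h\in\K(A,E)\},\qquad N_A=\prod_{\langle E,h\rangle\in I_A}R(\lambda_E,E).\]
Define $\delta_A:UA\to N_A$ by $\delta_A(x)(E,h)=h(x)$. Let $F(B)$ be the amalgam over $UB$ that has, for each pair $\langle A,f\rangle$ with $\lambda_A\le\lambda_B$ and $f\in\K(A,B)$, a piece $N_A$ with link $\{\langle\delta_A(x),f(x)\rangle:x\in UA\}$.

First we extend a given $g\in\K(B,B')$ to a homomorphism $F(B)\to F(B')$. Consider the piece of $F(B)$ with index $\langle A,f\rangle$. If $\lambda_A\le\lambda_{B'}$, map it by the identity to the piece with index $\langle A,g\circ f\rangle$. Otherwise, map it to the piece with index $\langle B',\id\rangle$ by the homomorphism $\rho:N_A\to N_{B'}$ given by
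\[\rho(z)(E,h)=z(E,h\circ g\circ f).\]
Links are preserved in both cases, in the second because $\rho(\delta_A(x))=\delta_{B'}(g(f(x)))$.

Conversely, consider a homomorphism $F(B)\to F(B')$ and let $\gamma:UB\to UB'$ be its restriction. The piece with index $\langle B,\id\rangle$ is mapped into a piece with some index $\langle A,f\rangle$, where $f\in\K(A,B')$. Composing with the projection to the coordinate $\langle A,\id\rangle$ gives a homomorphism $k:N_B\to R(\lambda_A,A)$. For $x\in UB$, preservation of links says that $\delta_B(x)$ is mapped to $\delta_A(x')$ for some $x'\in UA$ with $f(x')=\gamma(x)$. Then $k(\delta_B(x))=x'$, so
\[\gamma=f\circ k\circ\delta_B.\]

Apply Lemma \ref{lem:product} to $k$. We obtain a $\lambda_A$-$C$-strong embedding $j$ and an element $a\in j(I_B)$ whose first component is $A$. So $a=\langle A,h\rangle$ for some $h\in j(\K)(j(B),A)$. For all $x\in UB$,
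\[k(\delta_B(x))=j(\delta_B(x))(A,h)=h(j(x)).\]
Because $\K$ is closed and $\lambda_A \ge b(A)$, it follows that $k\circ\delta_B\in\K(B,A)$. Hence $\gamma\in\K(B,B')$.
\end{proof}

\section{If Ord is not Woodin, then narrow categories are representable}\label{sec:narrow}

To obtain unique homomorphisms we will use Kunen's theorem \cite{Kun} (see also \cite[Section 23]{Kan}) that the identity is the only elementary embedding $V_{\mu+2}\to V_{\mu+2}$.

\begin{lem}\label{lem:projection}
Suppose that each element $s$ of some class is assigned an ordinal $\lambda(s)$ of the form $\mu+\omega$, where $\mu$ is a limit ordinal, such that $s\in V_{\lambda(s)}$. Write $R_s=R(\lambda(s),s)$. Let $S$ be a subset of the class, let $s$ be an element of the class, and let $k:\prod_{t\in S}R_t\to R_s$ be a homomorphism. Then one of the following holds.
\begin{enumerate}
\item\label{alt:proj} $s\in S$ and $k$ is the projection $x\mapsto x(s)$.
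\item\label{alt:emb} There is a $\lambda(s)$-$C$-strong embedding $j$ such that $s\in j(S)$ and $\crit(j)\le\rank(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $j : V \to M$ and $a$ from Lemma \ref{lem:product}. Then $a=s$ and $j(\lambda\rest S)(s)=\lambda(s)$. If $j(s)\ne s$, then \eqref{alt:emb} holds.

If $j(s)=s$, then $s\in S$ and $j$ fixes $\lambda(s)=\mu+\omega$, so it fixes $\mu$. Because $V_{\mu+2}\subset M$, Kunen's theorem implies that $j\rest V_{\mu+2}$ is the identity. Therefore $j$ fixes all ordinals up to and including $\lambda(s)$, and hence all elements of $V_{\lambda(s)+1}$. So $k(x)=j(x)(j(s))=j(x(s))=x(s)$.
\end{proof}

For the rest of this section, assume that a class $C$ witnesses that Ord is not Woodin. For each ordinal $\kappa$, let $\beta(\kappa)$ be the least $\beta$ such that no $\beta$-$C$-strong embedding has critical point $\kappa$. (As usual, this condition can be expressed with set quantifiers by means of extenders.) Let $\Lambda$ be the proper class of ordinals of cofinality $\omega$ that are closed under the function $\beta$. Critical points are regular and uncountable, so
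\begin{equation}\label{eq:Lambda}
\text{if $\mu\in\Lambda$, then no $\mu$-$C$-strong embedding has critical point less than $\mu+\omega$.}
\end{equation}

Let $\K$ be a narrow concrete category. For each object $E$, let $\theta_E=\sup_A|\K(A,E)|$ and let $\mu_E$ be the least $\mu\in\Lambda$ such that $E,UE,\theta_E\in V_\mu$. For $\mu\in\Lambda$ define
\[J_\mu=\{\langle E,\xi\rangle:\mu_E\le\mu\text{ and }\xi<\theta_E\}\subset V_\mu.\]

\begin{defn}
A \emph{listing} of an object $A$ of height $\mu\in\Lambda$ is a function $e$ with domain $D\subset J_\mu$ such that $\{e(E,\xi):\langle E,\xi\rangle\in D\}=\K(A,E)$ whenever $\mu_E\le\mu$. For $x\in UA$ we write $x^e=\langle e(i)(x):i\in D\rangle$. The \emph{node} of $e$ is the triple $\langle\mu,D,\{x^e:x\in UA\}\rangle$.
\end{defn}

Every object has listings of every height in $\Lambda$, by AC. The point of the definition is that a node of height $\mu$ lies in $V_{\mu+\omega}$, no matter how large $A$ is.

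Let $t=\langle\mu,D_t,Z_t\rangle$ be the node of $e$. For $\nu\le\mu$ in $\Lambda$, the node $s$ of $e\rest J_\nu$ depends only on $t$ and $\nu$. We call $s$ an \emph{initial segment} of $t$ and write $s\trianglelefteq t$. The map $z\mapsto z\rest J_\nu$ is a surjection $\rho_{ts}:Z_t\to Z_s$. Let $\lambda(t)=\mu+\omega$ and define
\[H_t=\prod_{s\trianglelefteq t}R_s,\qquad\delta_t:Z_t\to H_t,\qquad\delta_t(z)=\langle\rho_{ts}(z):s\trianglelefteq t\rangle.\]
Note that $\delta_t$ is injective.

\begin{claim}\label{claim:tree}
There is a homomorphism $H_t\to H_s$ if and only if $s\trianglelefteq t$. In this case the only one is the restriction map, which takes $\delta_t(z)$ to $\delta_s(\rho_{ts}(z))$.
\end{claim}

\begin{proof}
Apply Lemma \ref{lem:projection} to each coordinate of a homomorphism $H_t\to H_s$. The second alternative is excluded by \eqref{eq:Lambda}, so every initial segment of $s$ is an initial segment of $t$ and the corresponding coordinate is the projection. The rest is clear.
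\end{proof}

For an object $B$, a \emph{$B$-pair} is a pair $\langle t,\varphi\rangle$ where $t$ is a node and $\varphi:Z_t\to UB$ has the form
\[\varphi(z)=g(z(E,\xi))\quad\text{for some fixed $\langle E,\xi\rangle\in D_t$ and $g\in\K(E,B)$.}\]
A \emph{reduct} of $\langle t,\varphi\rangle$ is a $B$-pair $\langle s,\psi\rangle$ such that $s\trianglelefteq t$ and $\psi\circ\rho_{ts}=\varphi$. A $B$-pair is \emph{minimal} if it has no reduct other than itself. Because the maps $\rho_{ts}$ are surjective, there is at most one reduct of each height, and of any two reducts the lower is a reduct of the higher. So every $B$-pair has exactly one minimal reduct.

\begin{claim}
The minimal $B$-pairs form a set.
\end{claim}

\begin{proof}
Let $\langle t,\varphi\rangle$ be a $B$-pair, as witnessed by $\langle E,\xi\rangle$ and $g$, where $t$ is the node of a listing $e$ of $A$ of height greater than $\mu_B$. The morphism $g\circ e(E,\xi):A\to B$ is equal to $e(B,\eta)$ for some $\eta$. Therefore $\varphi(z)=z(B,\eta)$ for all $z\in Z_t$, and $\langle t,\varphi\rangle$ has a reduct of height $\mu_B$. So minimal $B$-pairs have height at most $\mu_B$.
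\end{proof}

Let $F(B)$ be the amalgam over $UB$ that has, for each minimal $B$-pair $\langle t,\varphi\rangle$, a piece $H_t$ with link $\{\langle\delta_t(z),\varphi(z)\rangle:z\in Z_t\}$.

\begin{claim}\label{claim:full}
Restriction to $UB$ is a bijection from the set of homomorphisms $F(B)\to F(B')$ onto $\K(B,B')$.
\end{claim}

\begin{proof}
By Claim \ref{claim:tree}, a homomorphism amounts to a function $\gamma:UB\to UB'$ together with a choice, for each minimal $B$-pair $\langle t,\varphi\rangle$, of a minimal $B'$-pair $\langle s,\psi\rangle$ such that
\begin{equation}\label{eq:link}
s\trianglelefteq t\quad\text{and}\quad\psi\circ\rho_{ts}=\gamma\circ\varphi.
\end{equation}
If $\gamma\in\K(B,B')$, then $\langle t,\gamma\circ\varphi\rangle$ is a $B'$-pair, and its minimal reduct is the unique solution of \eqref{eq:link}. So $\gamma$ extends to exactly one homomorphism.

Now let $\gamma$ be the restriction of any homomorphism. A listing of $B$ of height $\mu_B$ takes the value $\id_B$ at some $\langle B,\xi\rangle$, and its node together with the function $z\mapsto z(B,\xi)$ is a $B$-pair. Let $\langle t,\varphi\rangle$ be the minimal reduct of this pair. Then $t$ is the node of a listing $e$ of $B$ such that $\varphi(x^e)=x$ for all $x\in UB$. Take $\langle s,\psi\rangle$ satisfying \eqref{eq:link}, say with $\psi(z)=g(z(i))$ where $i\in D_s$ and $g$ is a morphism into $B'$. Then
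\[\gamma(x)=\psi(\rho_{ts}(x^e))=g(e(i)(x))\]
for all $x\in UB$, so $\gamma=g\circ e(i)\in\K(B,B')$.
\end{proof}

These bijections respect identities and composition, so their inverses make $F$ a full and faithful functor. Hence $\K$ is representable, which proves \eqref{m:narrow} $\implies$ \eqref{m:woodin} and completes the proof of Theorem \ref{thm:main}.

\section{Representable partial orders}\label{sec:posets}

Part \eqref{p:semi} of Theorem \ref{thm:posets} is a case of Theorem \ref{thm:concrete}, and it shows that representable partial orders are closed. The next lemma completes the ``only if'' direction of part \eqref{p:full}. For $\Ord$ and $\Ord^\op$ it is due to \cite{ART}.

\begin{lem}
If VP holds, then no partially ordered proper class is representable.
\end{lem}

\begin{proof}
Suppose that $\langle G_p:p\in P\rangle$ represents a proper class $P$. These graphs are pairwise non-isomorphic, so their cardinalities are unbounded. There is at most one homomorphism from any one of them to any other. So given a set $\mathcal S$ of them, every sufficiently large $G_p$ has a vertex that is not in the range of any homomorphism from a member of $\mathcal S$.

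We may therefore define nonempty sets $Y_\alpha$ by recursion as follows. The set $Y_\alpha$ consists of the pairs $\langle G_p,x\rangle$ of least rank such that $x$ is a vertex of $G_p$ and is not in the range of any homomorphism from a graph occurring in $\bigcup_{\beta<\alpha}Y_\beta$.

Take a strictly increasing sequence of limit ordinals $\mu_\alpha$ with $Y_\alpha\in V_{\mu_\alpha}$, and let $C=\emptyset$. By VP there is a non-identity homomorphism
\[e:R(\mu_\alpha+\omega,Y_\alpha)\to R(\mu_{\alpha'}+\omega,Y_{\alpha'})\]
for some $\alpha$ and $\alpha'$. Because $e$ is elementary, $\alpha\le\alpha'$. If $\alpha=\alpha'$, then $e$ fixes $\mu_\alpha$ and is the identity by Kunen's theorem, as in Lemma \ref{lem:projection}. So $\alpha<\alpha'$. Take $\langle G,x\rangle\in Y_\alpha$. Then $\langle e(G),e(x)\rangle\in Y_{\alpha'}$, although $e(x)$ is in the range of the homomorphism $e\rest G:G\to e(G)$. This is a contradiction.
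\end{proof}

For the other direction, the failure of VP will be used in the following form.

\begin{lem}\label{lem:notVP}
If VP fails, then there are a class $C_0$ and a function $r:\Ord\to\Ord$ such that $j(\kappa)>\nu$ whenever $j$ is an $r(\nu)$-$C_0$-strong embedding with critical point $\kappa$.
\end{lem}

\begin{proof}
Let $C_0=\G$ be a rigid proper class of graphs. Its members are pairwise non-isomorphic, so we may let $r(\nu)$ be least such that $\G\cap V_{r(\nu)}$ contains a graph of cardinality at least $\nu$.

Suppose that $j:V\to M$ is $r(\nu)$-$\G$-strong with critical point $\kappa$ and that $j(\kappa)\le\nu$. Take $G$ of least rank among the members of $\G$ of cardinality at least $\kappa$. Then $j(G)$ has least rank among the members of $j(\G)$ of cardinality at least $j(\kappa)$ in $M$. There is such a member in $V_{r(\nu)}$, so $j(G)\in j(\G)\cap V_{r(\nu)}\subset\G$. By rigidity, the homomorphism $j\rest G:G\to j(G)$ is an identity, so it is surjective. But if $f$ is a bijection from $|G|$ to the vertex set of $G$, then $j(f)(\kappa)$ is a vertex of $j(G)$ outside the range of $j$.
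\end{proof}

Now assume that VP fails and that $P$ is closed, as witnessed by $C_1$ and $b$. Take $C_0$ and $r$ from Lemma \ref{lem:notVP} and let $C=(C_0\times\{0\})\cup(C_1\times\{1\})$. For limit $\lambda$, every $\lambda$-$C$-strong embedding is both $\lambda$-$C_0$-strong and $\lambda$-$C_1$-strong.

Unlike in Section \ref{sec:narrow}, there may be many such embeddings. We will prevent them from producing homomorphisms by including a factor in our products only at the levels where a class of lower bounds changes.

\begin{defn}
In this section, a \emph{node} of height $\alpha$ is a pair $t=\langle\alpha,X\rangle$ such that $X=\{q\in P\cap V_\alpha:p\le q\}$ for some $p\in P$. Its \emph{initial segments} are the nodes $t\rest\beta=\langle\beta,X\cap V_\beta\rangle$ for $\beta\le\alpha$. We write $L(t)$ for the class of all lower bounds of $X$ in $P$. A \emph{jump} is a node $s$ of successor height $\alpha+1$ such that $L(s)\ne L(s\rest\alpha)$.
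\end{defn}

The classes $L(t\rest\beta)$ decrease as $\beta$ increases, and at a limit $\beta$ we get the intersection of the earlier classes. For a jump $s$ of height $\nu$, let $\lambda(s)=\mu+\omega$, where $\mu$ is the least limit ordinal greater than $\nu$, $r(\nu)$, and $b(q)$ for all $q\in P\cap V_\nu$. For a node $t$, let $S_t$ be the set of its initial segments that are jumps, and let $H_t=\prod_{s\in S_t}R_s$.

\begin{claim}\label{claim:jump}
If $t$ is a node, $s$ is a jump, and $k:H_t\to R_s$ is a homomorphism, then $s\in S_t$ and $k$ is the projection.
\end{claim}

\begin{proof}
Otherwise, Lemma \ref{lem:projection} gives a $\lambda(s)$-$C$-strong embedding $j$ with $s\in j(S_t)$ and with critical point $\kappa\le\rank(s)$. Let $t=\langle\alpha,X\rangle$ and let $\nu$ be the height of $s$. Because $s$ is an initial segment of $j(t)$, we have $s=\langle\nu,j(X)\cap V_\nu\rangle$. The ordinal $\nu$ is a successor, $\kappa$ is a limit, and $\rank(s)\le\nu+2$, so $\kappa<\nu$. By Lemma \ref{lem:notVP} we also have $\nu<j(\kappa)$. Letting $Y=X\cap V_\kappa$, it follows that
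\[s\rest\kappa=\langle\kappa,Y\rangle\quad\text{and}\quad j(X)\cap V_\nu\subset j(Y).\]

Let $p\in L(s\rest\kappa)$. Then $p$ is a lower bound of $Y$, so $j(p)$ is a lower bound of $j(Y)$ in $j(P)$. In particular, $j(p)\le_{j(P)}q$ for every $q\in j(X)\cap V_\nu$. Each such $q$ belongs to $P$ because $s$ is a node, and it satisfies $b(q)<\lambda(s)$. So $p\le q$ because $P$ is closed. We have shown that $L(s\rest\kappa)\subset L(s)$. As $\kappa<\nu$, this contradicts the assumption that $s$ is a jump.
\end{proof}

Say that a node $t$ is \emph{below} an element $q\in P$ if every element of $L(t)$ is $\le q$. Let $B_q$ be the class of nodes that are below $q$ and have no proper initial segment below $q$. Then a node has an initial segment in $B_q$ if and only if it is below $q$, and this initial segment is unique.

The class $B_q$ is a set. To see this, let $t=\langle\alpha,X\rangle$ be a node below $q$ with $\alpha>\rank(q)$, and let $p$ witness that $t$ is a node. Then $p\in L(t)$, so $p\le q$ and $q\in X$. Hence $t\rest(\rank(q)+1)$ is already below $q$.

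\begin{claim}\label{claim:barrier}
Let $t$ be a node and let $u\in B_q$. There is exactly one homomorphism $H_t\to H_u$ if $u$ is an initial segment of $t$, and there is none otherwise.
\end{claim}

\begin{proof}
By Claim \ref{claim:jump}, there is exactly one homomorphism if $S_u\subset S_t$ and none otherwise. Clearly $S_u\subset S_t$ if $u$ is an initial segment of $t$.

For the converse, let $\beta$ be the supremum of the heights of the members of $S_u$ (zero if there are none). No initial segment of $u$ of height greater than $\beta$ is a jump, so $L(u)=L(u\rest\beta)$ by induction. The minimality of $u$ then implies that its height is $\beta$. So if $S_u\subset S_t$, then $t$ has height at least $\beta$ and $t\rest\beta=u$.
\end{proof}

Let $F(q)$ be the amalgam over the empty set of the pieces $H_u$ for $u\in B_q$. By Claim \ref{claim:barrier}, there is at most one homomorphism $F(p)\to F(q)$, and there is one if and only if every member of $B_p$ is below $q$.

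If $p\le q$, then this condition holds. Conversely, suppose that it holds. Let $\alpha=\rank(p)+1$ and $t=\langle\alpha,\{p'\in P\cap V_\alpha:p\le p'\}\rangle$. The node $t$ is below $p$, so it has an initial segment $u\in B_p$. Then $p\in L(u)$ and $u$ is below $q$, so $p\le q$. Therefore $F$ represents $P$, and Theorem \ref{thm:posets} is proved.

\section{Two closed categories that are not representable}\label{sec:examples}

The first example shows that closure cannot replace narrowness in Section \ref{sec:narrow}. It is modeled on the classical fact that continuous real functions on $\omega_1$ are eventually constant.

\begin{prop}\label{prop:square}
Assume that VP fails and that the class $\Gamma$ of measurable cardinals $\kappa$ satisfying $\square_\kappa$ is proper. Then some closed concrete category is not representable.
\end{prop}

\begin{proof}
The objects of $\K$ are the ordinals $1$, $2$, and $\kappa^+$ for $\kappa\in\Gamma$, each being its own underlying set. The morphisms are the identities, all functions from $1$ to an object, and the characteristic functions $\chi_\alpha:\kappa^+\to2$ of the ordinals $\alpha<\kappa^+$.

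We first recall why every embedding $j$ maps $\kappa^+$ cofinally into $j(\kappa^+)$ when $\square_\kappa$ holds, by an argument going back to Solovay. Let $\vec c=\langle c_\alpha\rangle$ be a $\square_\kappa$-sequence and suppose that $\gamma=\sup j[\kappa^+]<j(\kappa^+)$. For unboundedly many $\alpha<\kappa^+$ of cofinality $\omega$, the ordinal $j(\alpha)$ is a limit point of $j(\vec c)_\gamma$, and so $j(c_\alpha)=j(\vec c)_\gamma\cap j(\alpha)$. The corresponding sets $c_\alpha$ properly end-extend one another. This is impossible because their order types are at most $\kappa$.

Now we show that the class $C_0$ and the function $b(B)=r(B)$ from Lemma \ref{lem:notVP} witness that $\K$ is closed. Let $j$ be $r(B)$-$C_0$-strong and not the identity, and let $f\in j(\K)(j(A),B)$. The case $A=1$ is trivial. If $f$ is an identity, then $j(A)=B<j(\crit(j))$, so $A<\crit(j)$ and $f\circ (j\rest A)$ is the identity on $A=B$. Otherwise $A=\kappa^+$, $B=2$, and $f$ is the characteristic function of some $\alpha<j(\kappa^+)$. Then $f\circ (j\rest A)$ is the characteristic function of $\{\xi:j(\xi)<\alpha\}$, which is an ordinal less than $\kappa^+$ by the previous paragraph.

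Suppose that $F$ is a full and faithful functor from $\K$ to graphs. Take $\kappa\in\Gamma$ greater than $|F(1)|$ and $|F(2)|$, and let $h_\alpha=F(\chi_\alpha):F(\kappa^+)\to F(2)$. Call a proper $\kappa$-complete filter $D$ on $\kappa^+$ \emph{convergent} if for each vertex $x$, the function $\alpha\mapsto h_\alpha(x)$ is constant on a set in $D$. These constant values define a homomorphism, which is $h_\gamma$ for some $\gamma=\gamma(D)<\kappa^+$. For each morphism $c:1\to\kappa^+$ we have $h_\gamma\circ F(c)=h_\alpha\circ F(c)$ for $D$-almost all $\alpha$, because $|F(1)|<\kappa$. By faithfulness, for each $\xi<\kappa^+$,
\begin{equation}\label{eq:limit}
\xi<\gamma(D)\iff\{\alpha:\xi<\alpha\}\in D.
\end{equation}

Fix a vertex $x$ and an ordinal $\delta<\kappa^+$ of cofinality $\kappa$. Every cofinal subset of $\delta$ belongs to a $\kappa$-complete ultrafilter $D$ containing no bounded subset of $\delta$. Such a $D$ is convergent because $|F(2)|<\kappa$, and $\gamma(D)=\delta$ by \eqref{eq:limit}. It follows that $h_\alpha(x)=h_\delta(x)$ for all sufficiently large $\alpha<\delta$. By Fodor's lemma, the function $\alpha\mapsto h_\alpha(x)$ is eventually constant on $\kappa^+$. So the filter of co-bounded subsets of $\kappa^+$ is convergent, which contradicts \eqref{eq:limit}.
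\end{proof}

The hypothesis of Proposition \ref{prop:square} holds in a minimal extender model with a proper class of measurable cardinals. There $\square_\kappa$ holds for all $\kappa$ by Schimmerling and Zeman \cite{SZ}, and Ord is not Woodin.

The second example shows that partial orders cannot be replaced by narrow categories in Theorem \ref{thm:posets}\eqref{p:full}. It uses a hypothesis resembling the existence of Shelah cardinals:
\begin{enumerate}
\item[$(*)$] For every class $C$ and function $b:\Ord\to\Ord$ there is a cardinal $\kappa$ such that for every $g:\kappa\to\kappa$, some embedding $j$ with critical point $\kappa$ is $b(j(g)(\kappa))$-$C$-strong.
\end{enumerate}

\begin{prop}\label{prop:shelah}
Assume that VP fails and $(*)$ holds. Then some closed narrow concrete category is not representable.
\end{prop}

\begin{proof}
For every ordinal $\alpha$ let $\K$ have two objects $A_\alpha = \langle 0,\alpha\rangle$ and $B_\alpha = \langle 1,\alpha\rangle$, both with underlying set $\alpha\cup\{\infty\}$, where $\infty\in V_\omega$ is not an ordinal. Let $\tau_\gamma$ denote a function that fixes the ordinals less than $\gamma$ and sends all other points to $\infty$. Besides the identities of the objects $B_\alpha$, the morphisms are
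\[\tau_\gamma:A_\alpha\to A_\beta\ \ (\gamma\le\alpha,\ \gamma\le\beta)\qquad\text{and}\qquad\tau_\gamma:A_\alpha\to B_\beta\ \ (\gamma\le\alpha,\ \gamma<\beta).\]
This is a narrow category.

To see that it is closed, use Lemma \ref{lem:notVP} with $b(A_\beta)=b(B_\beta)=r(\beta)$. If $j$ has critical point $\kappa$ and $j(\kappa)>\beta$, then composing $j$ with a morphism $\tau_\gamma$ from $A_{j(\alpha)}$ to $A_\beta$ or $B_\beta$ gives $\tau_{\min(\gamma,\kappa,\alpha)}$, which is a morphism. Also $B_{j(\alpha)}=B_\beta$ only if $\alpha=\beta<\kappa$.

Suppose that $F$ is a full and faithful functor from $\K$ to graphs, and write $\tau^{\alpha\beta}_\gamma$ for the image of $\tau_\gamma:A_\alpha\to A_\beta$. Let $C=F$. Let $b(\beta)$ be least such that the restriction of $F$ to the full subcategory on $\{A_\alpha:\alpha\le\beta\}$ belongs to $V_{b(\beta)}$, and take $\kappa$ from $(*)$.

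We claim that for each $x\in F(A_\kappa)$, the sequence $\langle\tau^{\kappa\kappa}_\gamma(x):\gamma<\kappa\rangle$ is eventually constant. If not, then for each $\gamma<\kappa$ there is an ordinal $\beta=g(\gamma)$ with $\gamma<\beta<\kappa$ and $\tau^{\kappa\kappa}_\beta(x)\ne\tau^{\kappa\kappa}_\gamma(x)$. It follows that $\tau^{\beta\beta}_\gamma$ moves $\tau^{\kappa\beta}_\beta(x)$. Take $j$ for $g$ as in $(*)$, and now let $\beta=j(g)(\kappa)$. By elementarity and the choice of $C$ and $b$, there is a homomorphism $\rho:j(F(A_\kappa))\to F(A_\beta)$ such that $\tau^{\beta\beta}_\kappa$ moves $\rho(j(x))$. But $\rho\circ j$ is a homomorphism $F(A_\kappa)\to F(A_\beta)$, so it equals $\tau^{\kappa\beta}_\eta$ for some $\eta\le\kappa$, and its range is fixed pointwise by $\tau^{\beta\beta}_\kappa$. This contradiction proves the claim.

For $\gamma<\kappa$, let $\sigma_\gamma$ be the image under $F$ of $\tau_\gamma:A_\kappa\to B_\kappa$. Then $\sigma_{\gamma'}\circ\tau^{\kappa\kappa}_\gamma=\sigma_\gamma$ whenever $\gamma\le\gamma'$. So by the claim, $\sigma_\gamma(x)$ has an eventual value $\sigma(x)$ for each $x$. The function $\sigma$ is a homomorphism, so $\sigma=\sigma_\eta$ for some $\eta<\kappa$. Then
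\[\sigma_{\eta+1}=\sigma\circ\tau^{\kappa\kappa}_{\eta+1}=\sigma_\eta\circ\tau^{\kappa\kappa}_{\eta+1}=\sigma_\eta,\]
contradicting faithfulness.
\end{proof}

\begin{rem}
The hypotheses of Proposition \ref{prop:shelah} hold in $\langle V_\delta,V_{\delta+1};\in\rangle$ if $\delta$ is the least superstrong cardinal. VP fails there because it implies the existence of a superstrong cardinal (see \cite[Sections 24 and 26]{Kan}). For $(*)$, let $C$ and $b$ be given and let $i:V\to N$ have critical point $\delta$ with $V_{i(\delta)}\subset N$. For each $g:\delta\to\delta$, a sufficiently long extender in $V_{i(\delta)}$ derived from $i$ gives an embedding $j$ with $j(g)(\delta)=i(g)(\delta)$ that is $i(b)(i(g)(\delta))$-$i(C)$-strong. So $\delta$ witnesses $(*)$ for $i(C)$ and $i(b)$ in $V_{i(\delta)}$, and by elementarity there is a witness for $C$ and $b$ in $V_\delta$.
\end{rem}

\section{Proof of Lemma \ref{lem:product}}\label{sec:lemma}

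Let $k:\prod_{i\in I}R(\lambda_i,d_i)\to R(\nu,d)$ be a homomorphism. This means that the following principle holds, which we call \emph{transfer}: if $x_1,\ldots,x_n$ are elements of the product and a formula is true of $x_1(i),\ldots,x_n(i)$ in $\langle V_{\lambda_i+1};\in,C\cap V_{\lambda_i},d_i\rangle$ for every $i \in I$, then it is true of $k(x_1),\ldots,k(x_n)$ in $\langle V_{\nu+1};\in,C\cap V_\nu,d\rangle$. In particular, $I\ne\emptyset$.

We build a term model as in \cite[Section 3]{W2}, with an additional argument $i$ that will produce the element $a$. Let $D=\{\langle i,u\rangle:i\in I\text{ and }u\in V_{\lambda_i}\}$. A \emph{term} is a pair $\langle y,f\rangle$ with $y\in V_\nu$ and $f:D\to V$. For a formula $\varphi(v_1,\ldots,v_n)$ of set theory and functions $f_1,\ldots,f_n$ on $D$, let $\|\varphi(f_1,\ldots,f_n)\|$ be the element of the product whose $i$th coordinate is
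\[\{\langle u_1,\ldots,u_n\rangle\in (V_{\lambda_i})^n: V\models\varphi[f_1(i,u_1),\ldots,f_n(i,u_n)]\}.\]
(Each $V_{\lambda_i}$ is closed under finite sequences because $\lambda_i$ is a limit ordinal.) Let $M^*$ be the class of terms, with membership and equality interpreted by
\begin{align*}
\langle y,f\rangle\in^*\langle z,g\rangle&\iff\langle y,z\rangle\in k(\|f\in g\|),\\
\langle y,f\rangle=^*\langle z,g\rangle&\iff\langle y,z\rangle\in k(\|f=g\|).
\end{align*}

\begin{claim}\label{claim:los}
$M^*\models\varphi[\langle y_1,f_1\rangle,\ldots,\langle y_n,f_n\rangle]$ if and only if $\langle y_1,\ldots,y_n\rangle\in k(\|\varphi(f_1,\ldots,f_n)\|)$.
\end{claim}

\begin{proof}
We use induction on $\varphi$, writing $\vec u$, $\vec y$, and $\vec f$ for $n$-tuples. If $\varphi$ is $v_l\in v_m$, then in every coordinate, $\vec u\in\|\varphi(\vec f)\|$ if and only if $\langle u_l,u_m\rangle\in\|f_l\in f_m\|$. Transferring this statement gives the claim. Equality is handled in the same way. The steps for negation and conjunction follow by transferring the statements that one set of $n$-tuples is the complement of another, or the intersection of two others.

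Let $\varphi$ be $\exists v_{n+1}\psi$. For any $g$, in every coordinate, $\langle u_1,\ldots,u_n,w\rangle\in\|\psi(\vec f,g)\|$ implies $\vec u\in\|\varphi(\vec f)\|$. Transfer and the induction hypothesis give the forward implication. For the reverse implication, use AC to choose $g:D\to V$ such that $g(i,\vec u)$ is a witness to $\varphi[f_1(i,u_1),\ldots,f_n(i,u_n)]$ whenever there is one. In every coordinate, $\vec u\in\|\varphi(\vec f)\|$ implies $\langle u_1,\ldots,u_n,\vec u\rangle\in\|\psi(\vec f,g)\|$. So if $\vec y\in k(\|\varphi(\vec f)\|)$, then by transfer and the induction hypothesis the term $\langle\vec y,g\rangle$ is a witness in $M^*$.
\end{proof}

For constant functions $\vec f$, the set $\|\varphi(\vec f)\|$ is either empty in every coordinate or contains all $n$-tuples in every coordinate. So the map taking $p$ to the term $\langle\emptyset,c_p\rangle$, where $c_p$ is constant with value $p$, is elementary. In particular, $=^*$ is a congruence and the quotient of $M^*$ by it is extensional.

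\begin{claim}
The quotient of $M^*$ by $=^*$ is well-founded and set-like.
\end{claim}

\begin{proof}
Suppose that $\langle y_{n+1},f_{n+1}\rangle\in^*\langle y_n,f_n\rangle$ for all $n<\omega$. Let $T(i)$ be the set of all finite sequences $\langle u_0,\ldots,u_n\rangle$ from $V_{\lambda_i}$ such that $f_{m+1}(i,u_{m+1})\in f_m(i,u_m)$ for all $m<n$. The tree $T(i)$ has no infinite branch. This is a first-order statement about $V_{\lambda_i+1}$, which contains all $\omega$-sequences from $V_{\lambda_i}$. By transfer, $k(T)$ has no infinite branch. On the other hand, $\|f_n\in\cdots\in f_0\|$ is contained in $T$ in every coordinate. So by Claim \ref{claim:los} and transfer, $\langle y_0,\ldots,y_n\rangle\in k(T)$ for every $n$, a contradiction.

Now suppose that $\langle y,f\rangle\in^*\langle z,g\rangle$. Let $\bar f$ agree with $f$ wherever the value of $f$ lies in $\bigcup\ran(g)$, and have the value $\emptyset$ elsewhere. In every coordinate, $\langle u,w\rangle\in\|f\in g\|$ implies $\langle u,u\rangle\in\|f=\bar f\|$. By transfer, $\langle y,f\rangle=^*\langle y,\bar f\rangle$. For fixed $g$ there is only a set of such terms $\langle y,\bar f\rangle$.
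\end{proof}

Let $M$ be the transitive collapse of the quotient (formed by Scott's trick), and write $[y,f]$ for the element of $M$ given by a term $\langle y,f\rangle$. Then $j(p)=[\emptyset,c_p]$ defines an embedding $j:V\to M$.

Define functions on $D$ by $\iota(i,u)=i$ and $\pi(i,u)=u$, and let $a=[\emptyset,\iota]$. By Claim \ref{claim:los} we have $a\in j(I)$, and $j(x)(a)=[\emptyset,x\circ\iota]$ for every function $x$ on $I$.

\begin{claim}\label{claim:eval}
We have $[y,\pi]=y$ for all $y\in V_\nu$, and $j(x)(a)=k(x)$ for all $x$ in the product.
\end{claim}

\begin{proof}
Let $\langle z,f\rangle$ be any term. In the $i$th coordinate, for all $u,v\in V_{\lambda_i}$,
\begin{align*}
\langle u,v\rangle\in\|f\in\pi\|&\iff\exists w\in v\ \ \langle u,w\rangle\in\|f=\pi\|,\\
\langle u,v\rangle\in\|f\in x\circ\iota\|&\iff\exists w\in x(i)\ \ \langle u,w\rangle\in\|f=\pi\|,
\end{align*}
because $v$ and $x(i)$ are subsets of $V_{\lambda_i}$. Transferring these statements, we obtain
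\[ [y,\pi]=\{[w,\pi]:w\in y\}\quad\text{and}\quad j(x)(a)=\{[w,\pi]:w\in k(x)\}.\]
The first equation gives $[y,\pi]=y$ by $\in$-induction, and then the second gives $j(x)(a)=k(x)$.
\end{proof}

Claim \ref{claim:eval} shows that $V_\nu\subset M$. By transfer, $k$ takes the sequences $\langle\lambda_i : i \in I\rangle$, $\langle d_i : i \in I\rangle$, and $\langle C\cap V_{\lambda_i} : i \in I\rangle$ to $\nu$, $d$, and $C\cap V_\nu$ respectively. Applying Claim \ref{claim:eval} to the first two sequences gives the last sentence of the lemma. Applying it to the third then gives $j(C)\cap V_\nu=C\cap V_\nu$. So $j$ is $\nu$-$C$-strong, and Lemma \ref{lem:product} is proved.

\end{document}
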